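\documentclass[12pt, letterpaper, leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
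\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cochar}{\mathfrak X_*}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bad}{Bad}

\title{Spherical quotient stacks and coloured paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the quotient stack $[X/K]$ of a spherical $G$-variety by an arbitrary reductive subgroup $K\subseteq G$ has a good moduli space which is separated, a scheme, or a variety. This extends a theorem of Monahan, in which $X$ is horospherical and $K$ commutes with $G$. The answer is a convexity condition on the coloured fan of $X$ with respect to piecewise linear \emph{coloured paths}, which are read off from a finite graph. For horospherical $X$ it becomes a condition on faces of Weyl polytopes and covers every closed subgroup. In general it contains Horn's problem, and the good moduli space can be separated without being a scheme.
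\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of Luna and Vust \cite{LV83,Kno91} describes a spherical variety $X$ for a connected reductive group $G$ by a coloured fan. Given a subgroup $K\subseteq G$, one would like to see from this fan whether $X$ has a good quotient by $K$, or in other words whether the stack $[X/K]$ has a good moduli space in the sense of Alper \cite{Alp13}.

For toric varieties this is well understood; see \cite{AH99,Swi99}, and \cite{GS15} for the version with stacky fans. Quotient stacks of horospherical varieties were introduced in \cite{JLT19}, and Monahan developed their combinatorics in \cite{Mon23}. His criterion \cite[Corollary 7.9]{Mon23} decides whether $[X/K]$ has a variety as good moduli space when $X$ is horospherical and $K\subseteq\Aut^G(X)$. After enlarging $G$ by a torus, the latter hypothesis says that $K$ is central in $G$.

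In all of these results the group $G$ acts on the quotient, which is again toric or horospherical, so one can guess its fan and test the guess. This method is unavailable when $K$ is not normal. There are general existence theorems for good quotients, notably those of Bia\l ynicki-Birula and \'Swi\k ecicka \cite{BS97} and of Alper, Halpern-Leistner and Heinloth \cite{AHH23}, and Hausen \cite{Hau01} has studied when the quotient of a proper action is a variety. However, we know of no criterion in terms of coloured fans for non-central subgroups, even for subtori acting on horospherical varieties.

In this paper we remove both of Monahan's hypotheses: $X$ is any spherical variety and $K$ is any reductive subgroup. For the existence of a separated good moduli space we also remove reductivity.

\subsection*{Summary of results}

We work over an algebraically closed field $k$ of characteristic $0$. Let $X$ have open orbit $G/H$ and coloured fan $\Sigma^c$. To a one-parameter subgroup $\lambda$ of a maximal torus $T\subseteq G$ we attach a family of piecewise linear \emph{$\lambda$-segments} and \emph{$\lambda$-rays}, each carrying a set of colours (Definition \ref{def:path}). They are constructed from a single finite graph, the moment graph of a toroidal compactification of $G/H$, which does not depend on $X$, $K$ or $\lambda$. For central $\lambda$ they are straight and have no colours. In Section \ref{subsec:criteria} we state three conditions on $\lambda$, which roughly say the following.
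\begin{enumerate}[leftmargin=1.5cm, label={(Q\arabic*)}]
\item A $\lambda$-segment with both ends in the support of $\Sigma^c$ lies in a single coloured cone.
\item The same holds for $\lambda$-rays, near every point of the support.
\item If a $\lambda$-segment leaves a cone $\tau$ with nonnegative slope in each colour outside $\tau$, then the colours of positive slope lie in a coloured cone containing $\tau$.
\end{enumerate}

\begin{theorem*}[Theorem \ref{thm:main}]
Let $X$ be a spherical $G$-variety and let $K\subseteq G$ be a reductive subgroup such that $T$ contains a maximal torus of $K$. Let $\lambda$ range over the one-parameter subgroups of $T\cap K$ in \textup{(Q1)} and \textup{(Q2)}, and over those of $T\cap[K,K]$ in \textup{(Q3)}. Then $[X/K]$ has a good moduli space which is
\begin{enumerate}
\item a separated algebraic space if and only if \textup{(Q1)} and \textup{(Q2)} hold;
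\item a scheme if and only if \textup{(Q2)} and \textup{(Q3)} hold;
\item a variety if and only if \textup{(Q1)}, \textup{(Q2)} and \textup{(Q3)} hold.
\end{enumerate}
\end{theorem*}

Theorem \ref{thm:nonreductive} extends part (1) to every closed subgroup of $G$. The link between the combinatorics and the geometry is Theorem \ref{thm:path}, which identifies the coloured paths with the tropicalized orbits of $\lambda$. It is modelled on the description of geodesics in buildings by the Hecke paths of Kapovich and Millson \cite{KM08}.

For horospherical varieties the paths can be eliminated, and we obtain a complete answer for all subgroups.

\begin{theorem*}[Corollary \ref{cor:horospherical}]
Let $X$ be a horospherical $G$-variety and let $K\subseteq G$ be any closed subgroup. Then $[X/K]$ has a variety as good moduli space if and only if $K$ is reductive and the Weyl polytope of each one-parameter subgroup of $K$ satisfies the conditions \textup{(H1)} and \textup{(H2)} of Section \ref{subsec:horospherical}. Every separated good moduli space of $[X/K]$ is a variety.
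\end{theorem*}

The examples in Section \ref{subsec:examples} show that these quotients need not be quasi-projective when $X$ is quasi-affine, and that (Q3) cannot be dropped for general spherical varieties. They also show that the paths are intrinsic to the problem: any existence criterion must decide which points are joined by a $\lambda$-segment, and for $GL_n$ this is Horn's problem.

\subsection*{Comments on the hypotheses}

We do not treat good moduli spaces which are neither separated nor schemes. Remark \ref{rmk:sharp} shows that their existence is not determined by the one-parameter subgroups of $K$ and $[K,K]$. If $K$ is not reductive and $X$ is not horospherical, we decide only whether a separated good moduli space exists, and the answer involves an invariant of the subgroup $K$. Finally, the moment graph is an input to our criterion, in the same way that the valuation cone and the colours are inputs to Luna--Vust theory. We do not derive it from Luna's invariants of a general spherical subgroup.

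\section{Notation for spherical varieties}\label{sec:notation}

Varieties are integral, separated and of finite type over $k$. Reductive groups may be disconnected. If a reductive group $K$ acts on a variety $Z$, then a \emph{good moduli space} of $[Z/K]$ is the same as an affine invariant morphism $q:Z\to Y$ to an algebraic space with $\cO_Y=(q_*\cO_Z)^K$. We refer to \cite{Alp13} for the general definition, and for the fact that good moduli spaces are unique.

\subsection{Algebraic group notation}

Let $G$ be a connected reductive group with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$, Weyl group $W$ and simple roots $S$. We write $\cochar(\cdot)$ for the set of one-parameter subgroups. We assume that $[G,G]$ is simply connected, so that $k[G]$ is factorial. This loses nothing, since replacing $G$ by a finite central cover and $K$ by its preimage does not affect good moduli spaces.

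\subsection{Coloured fans}

The facts in this subsection and the next can be found in \cite{Kno91,Tim11}. Let $G/H$ be a spherical homogeneous space. Let $M$ be the lattice of $B^-$-eigenfunctions in $k(G/H)^*$ modulo scalars, with $f_m$ representing $m\in M$, and let $N=M^\vee$. Let $\cV\subseteq N_\Q$ be the cone of invariant valuations. Let $\cC$ be the set of \emph{colours}, that is, of $B^-$-stable prime divisors of $G/H$. A colour $D$ gives a point $u_D\in N$, and we also write $D$ for its closure in any embedding.

Let $X$ be a normal embedding of $G/H$, with coloured fan $\Sigma^c$. Its orbits $O_\sigma$ correspond to the coloured cones $(\sigma,\cF)\in\Sigma^c$. Here $\cF$ is the set of colours containing $O_\sigma$, and $\sigma\subseteq N_\Q$ is generated by the valuations of all $B^-$-stable prime divisors containing $O_\sigma$. Writing $\sigma^\circ$ for the relative interior, the sets $\sigma^\circ\cap\cV$ partition the \emph{support} $|\Sigma^c|:=\cV\cap\bigcup\sigma$.

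Let $X_\sigma$ be the open union of the orbits whose closures contain $O_\sigma$. Removing from $X$ the $B^-$-stable prime divisors which do not contain $O_\sigma$ leaves an affine open subset $X_\sigma^\circ$, whose $G$-translates cover $X_\sigma$.

\subsection{Colours}

For $D\in\cC$, choose an equation $f_D\in k[G]$ of the preimage of $D$, and let $V_D$ be the span of its left translates. Up to a scalar, we have
\begin{equation}\label{eq:factor}
f_m=\chi_m\prod_{D\in\cC}f_D^{\langle m,u_D\rangle}
\end{equation}
for a character $\chi_m$ of $G$. Evaluation gives an equivariant map $G\to V_D^*\setminus\{0\}$. It descends to a map $\iota_D:G/H\to\PP(V_D^*)$ to the space of lines.

\begin{lemma}\label{lem:affine}
Let $(\sigma,\cF)\in\Sigma^c$. The maps $\iota_D$ with $D\notin\cF$ extend to $X_\sigma$, and the resulting morphism $X_\sigma\to\prod_{D\notin\cF}\PP(V_D^*)$ is affine.
\end{lemma}

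\begin{proof}
Let $D\notin\cF$. Its translates are linearly equivalent to it. Their intersection in $X_\sigma$ is closed and $G$-stable and misses $O_\sigma$, so it is empty. Hence $D$ is Cartier on $X_\sigma$ and $\iota_D$ extends. The affine open sets $\{gf_D\neq0\text{ for all }D\notin\cF\}$, for $g\in G$, cover the product because $G$ is irreducible. Their preimages are the affine sets $gX_\sigma^\circ$.
\end{proof}

\subsection{The moment graph}\label{subsec:graph}

Fix a smooth projective toroidal embedding $\XX$ of $G/H$. Its fan $\Delta$ has support $\cV$ and no colours. The components $E_j$ of its boundary are smooth and meet transversally, their valuations $e_j\in N$ generate the rays of $\Delta$, and the strata of the boundary are the orbits $O_\delta$ for $\delta\in\Delta$. The stabilizer of any point has a dense orbit in the normal space to the orbit of that point \cite[Proposition 2.2.1]{BB96}.

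We do not require $\Delta$ to be related to $\Sigma^c$. In two proofs we use a second such embedding $\XX'$ whose fan is adapted to $\Sigma^c$, so that a $G$-stable open subset $X'\subseteq\XX'$ has a proper birational equivariant morphism $X'\to X$.

\begin{definition}[Moment graph]
The \emph{vertices} are the finitely many points $z\in\XX^T$. Each of them carries:
\begin{itemize}
\item the cone $\delta_z\in\Delta$ with $z\in O_{\delta_z}$;
\item the linear map $\pi_z:\cochar(T)_\Q\to N_\Q$, $\eta\mapsto\sum_{E_j\ni z}\langle\gamma_j,\eta\rangle e_j$, where $\gamma_j$ is the weight of $T$ on the normal line to $E_j$ at $z$;
\item for each $D\in\cC$, the weight $\omega_{z,D}$ of $T$ on the line $\iota_D(z)$.
\end{itemize}
Two vertices are joined by an \emph{edge with label $\delta$} if they are the two boundary points of a one-dimensional orbit $Tx_0\subseteq O_\delta$. If $\lambda\in\cochar(T)$ does not fix $x_0$, it \emph{directs} this edge from $\lim_{a\to\infty}\lambda(a)x_0$ to $\lim_{a\to0}\lambda(a)x_0$.
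\end{definition}

In an equivariant projective embedding of $\XX$, the $\lambda$-weight strictly decreases along a directed edge. So the direction depends only on the two vertices, and there are finitely many directed walks. Brion analysed these graphs in \cite{Bri97}; they are explicit for group embeddings \cite{Bri98} and for wonderful symmetric varieties of minimal rank \cite{BJ08}.

\subsection{Points over valued fields}

Let $\Lambda$ be $\Q^n$ with the lexicographic order, and let $\kappa\supseteq k$ be algebraically closed. Let $F=\kappa\{t^\Lambda\}$ be the field of series $\sum c_st^s$ with $c_s\in\kappa$ whose support is well ordered and has bounded denominators. It is algebraically closed, its valuation ring $R$ is henselian with residue field $\kappa$, and monomials of positive valuation can be substituted into formal power series. Each $\eta\in\cochar(T)\otimes\Lambda$ gives a point $t^\eta\in T(F)$. A rational polyhedral set defines a subset of $N\otimes\Lambda$ by the same equations and inequalities, and we denote it by the same symbol.

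We recall the tropicalization map of \cite{LV83}; see also \cite{TV21}. Lift $x\in(G/H)(F)$ to $\tilde x\in G(F)$. Let $x_D\in V_D^*\otimes F$ be the image of $\tilde x$, and let $\val(x_D)$ be the least valuation of its coordinates. For general $g\in G(k)$ we have $\val f_D(g\tilde x)=\val(x_D)$. By \eqref{eq:factor}, we can therefore define $\trop(x)\in N\otimes\Lambda$ by
\begin{equation}\label{eq:trop}
\langle m,\trop(x)\rangle:=\val f_m(gx)=\val\chi_m(\tilde x)+\sum_{D\in\cC}\langle m,u_D\rangle\val(x_D).
\end{equation}
This formula shows that $\trop$ is $G(R)$-invariant.

\begin{lemma}\label{lem:trop}
Let $x\in(G/H)(F)$, with reduction $\bar x\in\XX(\kappa)$.
\begin{enumerate}
\item If $y_j$ is a local equation of $E_j$ at $\bar x$, then $\trop(x)=\sum_j\val(y_j(x))e_j$. In particular, $\bar x\in O_\delta$ if and only if $\trop(x)\in\delta^\circ$.
\item For $(\sigma,\cF)\in\Sigma^c$, we have $x\in X_\sigma(R)$ if and only if $\trop(x)\in\sigma$.
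\end{enumerate}
\end{lemma}

\begin{proof}
Away from the colours, the divisor of $f_m$ is $\sum_j\langle m,e_j\rangle E_j$. A general translate of $\bar x$ avoids the colours, and the $E_j$ are $G$-stable. This proves (1). The preimage of $X_\sigma$ in $X'$ is the union of the orbits whose cones lie in $\sigma$, and these cones cover $\sigma\cap\cV$. So (2) follows from (1) for $\XX'$ and the valuative criterion of properness.
\end{proof}

\section{Coloured paths and trajectories}

In this section we introduce coloured paths and state the theorem which gives them their geometric meaning. Throughout, $\lambda\in\cochar(T)$, and $J$ is an interval of $\Q$ of the form $[0,b]$ with $b>0$, or $[0,\infty)$.

\subsection{Coloured paths}

\begin{notation}[Localization]
For $w\in N_\Q$ and a finite union $C$ of relatively open polyhedral cones, let
\[
C_w:=\{v\in N_\Q: w+\theta v\in C\text{ for all sufficiently small }\theta>0\}.
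\]
Thus $C_0=C$, and $C_w$ is empty unless $w$ is in the closure of $C$.
\end{notation}

A \emph{type} is a walk $z_1\to\dots\to z_r$ in the moment graph directed by $\lambda$, where $r\geq1$, with edge labels $\delta_1,\dots,\delta_{r-1}$. A choice of \emph{parameters} consists of $v\in N_\Q$ and \emph{break times} $s_1\leq\dots\leq s_{r-1}$ in $J$. These cut $J$ into closed intervals $J_1,\dots,J_r$. Define continuous functions $p:J\to N_\Q$ and $\phi_D:J\to\Q$ by $p(0)=v$, $\phi_D(0)=0$, and
\[
p'=\pi_{z_i}(\lambda),\qquad \phi_D'=\langle\omega_{z_i,D},\lambda\rangle\qquad\text{on }J_i.
\]
The parameters are \emph{strict at} $w\in\cV$ if:
\begin{enumerate}[leftmargin=1.8cm, label={(CP\arabic*)}]
\item each $J_i$ has positive length;
\item $p(s_i)\in(\delta_i^\circ)_w$ for each break time $s_i$;
\item $p(s)\in(\delta_{z_i}^\circ)_w$ whenever $s\in J_i$ is not a break time.
\end{enumerate}
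The strict parameters of a given type form a relatively open convex polyhedron, which may be empty.

\begin{definition}[Coloured path]\label{def:path}
A \emph{$\lambda$-path at $w$} is a collection $(p,(\phi_D)_{D\in\cC})$ given by parameters in the closure of one of these polyhedra. We usually denote it by $p$. If $J=[0,b]$, it is a \emph{segment} with \emph{ends} $p(0)$ and $p(b)$. If $J=[0,\infty)$, it is a \emph{ray}, and its \emph{ends} are $p(0)$ and the final velocity $p'(\infty)$. Its \emph{colour set} is
\[
\cF(p):=\{D\in\cC:\phi_D\text{ is not affine on }J\}.
\]
The path is \emph{supported} if both ends lie in $|\Sigma^c|_w$. It is \emph{contained in} $(\sigma,\cF)\in\Sigma^c$ if both ends lie in $\sigma_w$ and $\cF(p)\subseteq\cF$.
\end{definition}

A different choice of $f_D$ adds a linear function to $\phi_D$. This function is zero when $\lambda\in\cochar([G,G])$.

\subsection{Trajectories}

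Take $\Lambda=\Q+\Q\eps$ with $\eps$ a positive infinitesimal. For $x\in(G/H)(F)$, there are a point $w\in\cV$ and functions $p$ and $\phi_D$ on $J$ such that
\[
\trop(t^{\eps s\lambda}x)=w+\eps p(s),\qquad \val(t^{\eps s\lambda}x_D)=\val(x_D)+\eps\phi_D(s).
\]
We call $(p,(\phi_D))$ the \emph{trajectory} of $x$, and say that it is \emph{at} $w$. Each $\phi_D$ is a minimum of finitely many affine functions, so it is concave. We prove the following theorem in Section \ref{sec:proof path}.

\begin{theorem}[Path model]\label{thm:path}
The $\lambda$-paths at $w$ are exactly the trajectories at $w$ of points of $(G/H)(\kappa\{t^{\Q+\Q\eps}\})$, as $\kappa$ varies. In particular, they do not depend on $\XX$.
\end{theorem}

\subsection{Examples}

\begin{example}
Let $G/H=SL_2/T$, let $\XX=\PP^1\times\PP^1$, and let $\lambda$ be the positive coroot. Then $\cV=\Q_{\geq0}$. Write $+$ and $-$ for the lines of $\lambda$-weight $1$ and $-1$. The velocity is $-2$ at the vertex $(+,+)$, it is $2$ at $(-,-)$, and it is $0$ at the other two vertices, which lie in the open orbit. A path at $0$ first moves towards the origin, may rest there if it arrives, and then moves away. Any of these stages may be absent.
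\end{example}

Now let $H$ be horospherical, containing the unipotent radical of $B$. Let $P=N_G(H)$ correspond to $I\subseteq S$. Then $\cC=S\setminus I$, $N=\cochar(P/H)$ and $\cV=N_\Q$. Let $\pi:\cochar(T)_\Q\to N_\Q$ be induced by $T\to P/H$, and let $\omega_\alpha$ be a fundamental weight for $\alpha\in\cC$. Let $\succeq$ be the partial order on $W\lambda$ generated by the relations $\mu\succ s_\beta\mu$, for positive roots $\beta$ with $\langle\beta,\mu\rangle>0$. The paths in part (2) below are projections of Hecke paths in the sense of \cite{GR08}.

\begin{lemma}[Horospherical paths]\label{lem:horo paths}
Let $H$ be horospherical and let $w\in N_\Q$.
\begin{enumerate}
\item On each interval $J_i$ of a $\lambda$-path, there is $\mu_i\in W\lambda$ such that $p'=\pi(\mu_i)$ and $\phi_\alpha'=\langle\omega_\alpha,\mu_i\rangle$ for all $\alpha\in\cC$.
\item If $\mu_1\succeq\dots\succeq\mu_r$, then these formulas define a $\lambda$-path at $w$ for any initial point and any break times.
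\end{enumerate}
\end{lemma}

\begin{proof}
We have $\XX=G\times^PY$, where $Y$ is the toric variety of $\Delta$. A vertex $z$ lies over $nP$ for some $n\in W$, and then $\pi_z=\pi\circ n^{-1}$ and $\omega_{z,\alpha}=n\omega_\alpha$. This gives (1), with $\mu_i=n^{-1}\lambda$.

For (2), insert intervals of length zero so that $\mu_i=n_i^{-1}\lambda$, where $n_{i+1}=n_is_{\beta_i}$ with $\beta_i>0$ and $\langle\beta_i,\mu_i\rangle>0$. Move the parameters slightly along a general line, making all lengths positive. The path is then in an open chamber of the fan $\{\delta_w\}$ at each break time and at each endpoint of $J$. It crosses walls transversally and misses the cones of codimension at least two.

A wall crossing follows a directed edge in the toric fibre over $n_iP$. A break with $n_iP\neq n_{i+1}P$ follows the curve from $n_iP$ to $n_{i+1}P$ in a closed orbit $G/P$, which is directed this way because $\langle\beta_i,\mu_i\rangle>0$. The other breaks change nothing. So small perturbations give strict parameters of one type, and these converge to parameters for the given path.
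\end{proof}

\section{Good moduli spaces}

Let $K\subseteq G$ be a closed subgroup. After conjugating $K$, we assume that $T$ contains a maximal torus of $K$. It then also contains a maximal torus of $[K,K]$.

\subsection{Quotients of spherical varieties}\label{subsec:criteria}

Consider the following conditions on $\lambda\in\cochar(T)$.
\begin{enumerate}[leftmargin=1.5cm, label={(Q\arabic*)}]
\item Every supported $\lambda$-segment at $0$ is contained in a coloured cone of $\Sigma^c$.
\item For every $w\in|\Sigma^c|$, every supported $\lambda$-ray at $w$ is contained in a coloured cone of $\Sigma^c$.
\item Let $(\tau,\cE)\in\Sigma^c$, and let $p$ be a $\lambda$-segment at $0$ with $p(0)\in\tau^\circ$ and $\phi_D'(0)\geq0$ for all $D\notin\cE$. Then there is $(\sigma,\cF)\in\Sigma^c$ with $\tau\subseteq\sigma$ and $\phi_D'(0)=0$ for all $D\notin\cF$.
\end{enumerate}
For a given $\lambda$, each condition involves finitely many systems of linear inequalities. Indeed, there are finitely many types, one can rescale so that $b=1$, and only finitely many localizations occur. Our main theorem is the following; its proof is in Section \ref{sec:proof main}.

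\begin{theorem}[Existence criteria]\label{thm:main}
Let $X$ be a spherical $G$-variety and let $K\subseteq G$ be reductive.
\begin{enumerate}
\item $[X/K]$ has a separated good moduli space if and only if \textup{(Q1)} and \textup{(Q2)} hold for all $\lambda\in\cochar(T\cap K)$.
\item $[X/K]$ has a scheme as good moduli space if and only if \textup{(Q2)} holds for all $\lambda\in\cochar(T\cap K)$ and \textup{(Q3)} holds for all $\lambda\in\cochar(T\cap[K,K])$.
\item $[X/K]$ has a variety as good moduli space if and only if the conditions in both \textup{(1)} and \textup{(2)} hold.
\end{enumerate}
\end{theorem}

For arbitrary $K$, let $\Bad(K)$ be the set of $\lambda\in\cochar(T)$ such that $[(G/K)/\Gm]$, with $\Gm$ acting through $\lambda$, has no separated good moduli space. This set does not depend on $X$. It is empty if $K$ is reductive, since $G/K$ is then affine, and Theorem \ref{thm:main} computes it if $K$ is spherical. The next statement, also proved in Section \ref{sec:proof main}, is in the spirit of the properness criterion of Benoist and Kobayashi \cite{Ben96,Kob96}.

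\begin{theorem}[Arbitrary subgroups]\label{thm:nonreductive}
Let $X$ be a spherical $G$-variety and let $K\subseteq G$ be any closed subgroup. Then $[X/K]$ has a separated good moduli space if and only if:
\begin{enumerate}
\item \textup{(Q1)} and \textup{(Q2)} hold for all $\lambda\in\cochar(T\cap K)$; and
\item for $\lambda\in\Bad(K)$, there is no supported $\lambda$-segment at $0$.
\end{enumerate}
Moreover, if $K$ is not reductive, then $\Bad(K)$ meets $\cochar([G,G])$.
\end{theorem}

\subsection{Quotients of horospherical varieties}\label{subsec:horospherical}

We use the notation of Lemma \ref{lem:horo paths}. Let $\Pi_\lambda\subseteq\cochar(T)_\Q$ be the convex hull of $W\lambda$, and let $\lambda^+$ be its dominant vertex. For a subset $\Phi\subseteq\Pi_\lambda$, put
\[
\cC(\Phi):=\{\alpha\in\cC:\omega_\alpha\text{ is not constant on }\Phi\}.
\]
Consider the following conditions on $\lambda$, in which $\sigma_1$ and $\sigma_2$ range over the cones of $\Sigma^c$.
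\begin{enumerate}[leftmargin=1.5cm, label={(H\arabic*)}]
\item If $\Phi$ is a face of $\Pi_\lambda$ and $\pi(\Phi^\circ)$ meets $\sigma_2^\circ-\sigma_1^\circ$, then some $(\sigma,\cF)\in\Sigma^c$ satisfies $\sigma_1\cup\sigma_2\subseteq\sigma$ and $\cC(\Phi)\subseteq\cF$.
\item If $\mu\in W\lambda$ and $\pi(\mu)\in\sigma_2^\circ+\operatorname{span}(\sigma_1\cap\sigma_2)$, then some $(\sigma,\cF)\in\Sigma^c$ satisfies $\sigma_1\cup\sigma_2\subseteq\sigma$ and $\cC(\{\lambda^+,\mu\})\subseteq\cF$.
\end{enumerate}

\begin{corollary}[Horospherical criterion]\label{cor:horospherical}
Let $X$ be a horospherical $G$-variety and let $K\subseteq G$ be any closed subgroup. The following are equivalent:
\begin{enumerate}
\item $[X/K]$ has a variety as good moduli space.
\item $[X/K]$ has a separated good moduli space.
\item $K$ is reductive, and \textup{(H1)} and \textup{(H2)} hold for all $\lambda\in\cochar(T\cap K)$.
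\end{enumerate}
\end{corollary}

\begin{proof}
We first show that (H1) is equivalent to (Q1). Take a $\lambda$-segment on $[0,1]$ with $\mu_i$ as in Lemma \ref{lem:horo paths}(1), and let $e=\sum_i|J_i|\mu_i$. Then $p(1)-p(0)=\pi(e)$. If $\Phi$ is the face with $e\in\Phi^\circ$, then $\mu_i\in\Phi$ whenever $|J_i|>0$. Hence $\cF(p)\subseteq\cC(\Phi)$, and (H1) implies (Q1).

For the converse, let $\Phi$ be a face. Its vertices form one orbit of the Weyl group of a Levi subgroup containing $T$. So they have a greatest element $\mu^+$ and a least element $\mu^-$ for $\succeq$, and each $\omega_\alpha$ attains its extreme values on $\Phi$ at $\mu^\pm$. Every $e\in\Phi$ is a convex combination of a chain of vertices of $\Phi$: if $e\neq\mu^+$, extend the ray from $\mu^+$ through $e$ until it leaves $\Phi$, and apply induction to a proper face containing the exit point. If $e\in\Phi^\circ$, we can write
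\[
e=\theta(\mu^++\mu^-)+(1-2\theta)e'
\]
with $\theta>0$ small and $e'\in\Phi$, so the chain can be chosen to give positive weight to both $\mu^+$ and $\mu^-$. By Lemma \ref{lem:horo paths}(2), there is a segment with any given initial point, with displacement $\pi(e)$, and with colour set $\cC(\Phi)$. Thus (Q1) implies (H1).

Next let $w\in\tau^\circ$ for a cone $\tau$ of $\Sigma^c$. The set $(\sigma_i^\circ)_w$ equals $\sigma_i^\circ+\operatorname{span}(\tau)$ if $\tau\subseteq\sigma_i$, and is empty otherwise. Consider a ray whose last interval has $\mu_r=\mu$. Each $\phi_\alpha$ is concave with slopes at most $\langle\omega_\alpha,\lambda^+\rangle$, so $\cF(p)\subseteq\cC(\{\lambda^+,\mu\})$. The chain $\lambda^+\succeq\mu$ gives a ray for which equality holds, with any initial point. Hence (H2) is equivalent to (Q2).

Finally, let $\lambda\in\cochar(T\cap[G,G])$. Then $0$ is the barycentre of $W\lambda$, so $0\in\Pi_\lambda^\circ$. This has two consequences. First, there is a $\lambda$-segment with both ends $0$, and it is supported. By Theorem \ref{thm:nonreductive}, statement (2) therefore forces $K$ to be reductive. Second, (H1) implies (Q3) for such $\lambda$: apply it to $\Phi=\Pi_\lambda$ and $\sigma_1=\sigma_2=\tau$, and note that $\omega_\alpha$ vanishes on $\Pi_\lambda$ if $\alpha\notin\cC(\Pi_\lambda)$. The corollary now follows from Theorem \ref{thm:main}.
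\end{proof}

\begin{remark}[Central subgroups]
Let $[X/K]$ be the horospherical stack of a stacky coloured fan $(\Sigma^c,\beta)$ in the sense of \cite{Mon23}. Then $K$ is central in $G\times\Aut^G(X)$, so each $\Pi_\lambda$ is a point. Corollary \ref{cor:horospherical} says that a variety good moduli space exists if and only if $\sigma_1$ and $\sigma_2$ lie in a common cone whenever $\ker\beta_\Q$ meets $\sigma_2^\circ-\sigma_1^\circ$ or $\sigma_2^\circ+\operatorname{span}(\sigma_1\cap\sigma_2)$. This is another form of the existence criterion in \cite[Corollary 7.9]{Mon23}.
\end{remark}

\subsection{Examples}\label{subsec:examples}

\begin{example}[Two-sided torus actions]
Let $G_0$ be semisimple and simply connected, with Borel subgroup $T_0U_0$. Let $G=G_0\times T_0$ act on $X=G_0/U_0$ by $(g,h)x=gxh^{-1}$. The fan is trivial and $\pi(\mu,\nu)=\mu-\nu$. For a subtorus $K\subseteq T_0\times T_0$, the stack $[X/K]$ has a variety as good moduli space if and only if
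\[
\nu\notin\Pi_\mu\quad\text{for every nonzero }(\mu,\nu)\in\cochar(K).
\]
Indeed, (H1) and (H2) are vacuous if $\nu\notin\Pi_\mu$. If $\nu\in\Pi_\mu$, then (H1) forces $\nu$ to be a vertex, and (H2) for $\pm(\mu,\nu)$ forces it to be both dominant and antidominant. This gives $\mu=\nu=0$.

For $G_0=SL_3$, certain quotients of this kind are constructed by geometric invariant theory in \cite{HIK25}. Our criterion also gives quotients which are not quasi-projective. Let $K$ be the image of $(\mu,\nu)$ with $\mu=(2,-1,-1)$ and $\nu=(1,-2,1)\notin\Pi_\mu$. The variety $X$ is the locus $x\neq0$, $y\neq0$ in the factorial affine quadric $\sum_{i=1}^3 x_iy_i=0$. The weights are $(1,-2,-2)$ on $x$ and $(-1,2,2)$ on $y$. The points $(e_1,e_2^*)$ and $(e_2,e_1^*)$ tend to the origin in opposite directions. Any $K$-stable affine open subset of $X$ is the nonvanishing locus in the quadric of an eigenfunction. If it contained both points, this function would be invariant, and so nonzero at the origin, which is impossible. Hence the images of the two points have no common affine neighbourhood.
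\end{example}

\begin{example}[A quotient which is not a scheme]
The following action imitates the one which defines the Gromoll--Meyer sphere \cite{GM74}. Let $L=GL_2\times GL_2$, and let $LU_0\subseteq GL_4$ be the block upper triangular parabolic, with unipotent radical $U_0$. Then $X=GL_4/U_0$ is a spherical homogeneous space for $GL_4\times L$. Let $h\in K=SL_2$ act by
\[
x\mapsto\diag(h,1,1)\,x\,\diag(h,h)^{-1}.
\]
The coroot of $K$ is $\lambda=(\mu,\nu)$, with $\mu=(1,-1,0,0)$ and $\nu=(1,-1,1,-1)$.

Suppose that $x$ and $t^{s\lambda}x$ lie in $X(R)$ for some $s>0$. Then $ut^{s\nu}\in GL_4(R)\,t^{s\mu}\,GL_4(R)$ for some $u\in U_0(F)$. The matrix $ut^{s\nu}$ has a $2\times2$ minor equal to $t^{-2s}$, whereas all such minors on the right have valuation at least $-s$. This is a contradiction. In particular $\lambda$ has no fixed points, and by Lemma \ref{lem:translation}(1) the conditions (Q1) and (Q2) are vacuous for $\pm\lambda$.

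The colours are given by the leading principal minors of sizes $1,2,3$. In terms of the columns $c_i$, the maps $\iota_D$ are represented by
\[
(c_1,c_2),\qquad c_1\wedge c_2,\qquad(c_1\wedge c_2\wedge c_3,\ c_1\wedge c_2\wedge c_4).
\]
For the matrix with columns $e_1,e_3,e_4,e_2$, the columns have $\lambda$-weights $0,1,-1,0$. Its trajectory starts at $0$ with slopes $\phi_D'(0)=0,1,0$. The fan has no colours, so (Q3) fails. Thus $[X/K]$ has a separated good moduli space which is not a scheme.
\end{example}

\begin{example}[Horn's problem]
Let $G/H$ be spherical, let $v,v'\in\cV$, and let $\lambda\in\cochar(T)$. Let $X$ be the toroidal embedding of $G/H\times\Gm^2$ whose nonzero cones are the rays through $(v,1,0)$ and $(v',0,1)$. Let $K$ be the image of $(\lambda,-1,1)$. The last two coordinates of any path for $(\lambda,-1,1)$ have velocity $(-1,1)$. So there are no supported rays for $\pm(\lambda,-1,1)$, and a supported segment on $[0,1]$ must go from $(v,1,0)$ to $(v',0,1)$. No cone contains both of these points. Therefore $[X/K]$ has a variety as good moduli space if and only if \emph{no} $\lambda$-segment on $[0,1]$ joins $v$ to $v'$.

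Take $G/H=GL_n$, with $\lambda$ acting on the left. Then $\trop(x)$ lists the valuations of the invariant factors of $x$. By Theorem \ref{thm:path}, a segment exists if and only if $v$, $\lambda$ and $v'$ are the invariants of matrices $x$, $y$ and $yx$ over a Puiseux field. This is equivalent to Horn's conditions; see \cite{Ful00}.
\end{example}

\begin{remark}[Non-separated algebraic spaces]\label{rmk:sharp}
Let $G=GL_2$ and $X=\A^2\setminus\{0\}$. Let $K_1$ be the normalizer of the diagonal torus in $SL_2$, and let $K_2$ be the orthogonal group of the form $xy$. They have the same identity component and the same commutator subgroup. The group $K_1$ acts freely, so $[X/K_1]$ is its own good moduli space. The group $K_2$ has a closed free orbit, namely the union of the axes, while the other stabilizers have order two. By Luna's slice theorem, $[X/K_2]$ has no good moduli space.
\end{remark}

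\section{Proof of Theorem \ref{thm:path}}\label{sec:proof path}

We first prove some local statements for an arbitrary value group $\Lambda$. We then perturb a trajectory so that it follows the moment graph. For the converse, we realize a path piece by piece and splice the pieces together. All reductions in this section are taken in $\XX$.

\subsection{Local structure at a vertex}

We use Sumihiro's theorem \cite{Sum74}: a normal variety with a torus action is covered by stable affine open subsets. For each vertex $z$, choose a $T$-stable affine neighbourhood $U_z$ with the following properties. It meets only those boundary components $E_1,\dots,E_n$ which contain $z$. Each $E_j$ is cut out on $U_z$ by a function $y_j$ with $y_j(hx)=\gamma_j(h)y_j(x)$ for $h\in T$. For each colour $D$, some weight vector of $V_D$ vanishes nowhere on $\iota_D(U_z)$.

The set $U_z$ contains every point whose $T$-orbit closure contains $z$. If $x\in(G/H)(F)$, and both $x$ and $t^\eta x$ lie in $U_z(R)$, then Lemma \ref{lem:trop} and the last property give
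\begin{equation}\label{eq:linear}
\trop(t^\eta x)=\trop(x)+\pi_z(\eta),\qquad\val(t^\eta x_D)=\val(x_D)+\langle\omega_{z,D},\eta\rangle.
\end{equation}

Embed $\XX$ equivariantly in a projective space. Write $x=[\sum_\nu x_\nu]$ as a sum of weight vectors, and let $c_\nu=\val(x_\nu)$. The reduction of $t^\eta x$ is represented by the sum of the leading coefficients of those $x_\nu$ for which
\begin{equation}\label{eq:initial}
c_\nu+\langle\nu,\eta\rangle\quad\text{is minimal.}
\end{equation}
In particular, $t^{s\lambda}x$ reduces to $\lim_{a\to0}\lambda(a)\bar x$ for all sufficiently small $s>0$, and to $\lim_{a\to\infty}\lambda(a)\bar x$ for all sufficiently small $s<0$.

\begin{lemma}\label{lem:transitive}
Suppose that $x,x'\in(G/H)(F)$ reduce to the same vertex $z$, and that $\trop(x)=\trop(x')$. Then $x'=gx$ for some $g\in G(R)$ whose reduction lies in $T$.
\end{lemma}

\begin{proof}
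The stabilizer $G_z$ acts on the normal space through a homomorphism $G_z\to\Gm^n$. This is surjective because there is a dense orbit, and so it is surjective on the maximal torus $T$. The ratios $y_j(x')/y_j(x)$ are units of $R$. After multiplying $x$ by an element of $T(R)$, we may thus assume that $y_j(x)=y_j(x')$ for all $j$. Consider
\[
Z:=\{(x_1,x_2,c)\in U_z\times U_z\times\Gm^n: y_j(x_2)=c_jy_j(x_1)\text{ for all }j\}.
\]
The first projection $Z\to U_z$ is smooth at $(z,z,1)$, with relative tangent space $T_z(Gz)\oplus k^n$. Since the $E_j$ are $G$-stable, the formula
\[
(g,x_1)\mapsto\big(x_1,\ gx_1,\ (y_j(gx_1)/y_j(x_1))_j\big)
\]
defines a $U_z$-morphism from a neighbourhood of $(1,z)$ in $G\times U_z$ to $Z$. Its relative differential maps $\operatorname{Lie}(G)$ onto $T_z(Gz)$ in the first factor, and maps $\operatorname{Lie}(T)$ onto $0\oplus k^n$. So it is smooth at $(1,z)$. By Hensel's lemma, $(x,x',1)\in Z(R)$ lifts to a point $(g,x)$ such that $g$ reduces to $1$.
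\end{proof}

\subsection{Trajectory $\to$ coloured path}

Let $\Lambda=\Q+\Q\eps$, and let $x$ have a trajectory at $w$. Partition $\cochar(T)_\Q$ into relatively open polyhedra according to the set of weights $\nu$ which minimize $c_\nu+\eps\langle\nu,\eta\rangle$. By \eqref{eq:initial}, the reduction of $t^{\eps\eta}x$ is constant on each of them. On an open chamber it is a vertex. On a wall the minimizing weights are collinear, so the reduction has a one-dimensional $T$-orbit, which joins the vertices of the two adjacent chambers. This orbit gives an edge of the moment graph, because a locally closed condition which is satisfied over $\kappa$ is also satisfied over $k$.

Choose $\eta$ general. For all small rational $\theta>0$, the set $\theta\eta+J\lambda$ has its endpoints in open chambers, misses the cells of codimension at least two, and crosses one fixed sequence of walls transversally. The crossing times are affine functions of $\theta$. By Lemma \ref{lem:trop}(1) and \eqref{eq:linear}, the trajectory of $t^{\eps\theta\eta}x$ is given by parameters which are strict at $w$, for a type independent of $\theta$. As $\theta\to0$ these converge to rational parameters. Since $\val(t^{\eps\eta}x_D)$ and $\trop(t^{\eps\eta}x)$ are continuous and piecewise affine in $\eta$, the limit parameters give the trajectory of $x$.

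\subsection{Coloured path $\to$ trajectory}

Let a $\lambda$-path at $w$ have parameters $\mathbf a$, and choose strict parameters $\mathbf a^*$ of the same type. The parameters $\mathbf a+\eps(\mathbf a^*-\mathbf a)$ satisfy the same linear equations and strict inequalities as $\mathbf a^*$. They define a function $\tilde p$ on the convex hull of $J$ in $\Q+\Q\eps$.

Put $\Lambda=\Q+\Q\eps+\Q\eps^2$ and $F=k\{t^\Lambda\}$, and define $\rho(\eps s):=w+\eps\tilde p(s)$. The domain of $\rho$ is an interval of $\Lambda$, cut by distinct break times into $r$ pieces of positive length. On the $i$-th piece $\rho$ has velocity $\pi_{z_i}(\lambda)$, and away from the break times it lies in $\delta_{z_i}^\circ$. At the $i$-th break time it lies in $\delta_i^\circ$.

Say that $x\in(G/H)(F)$ \emph{realizes} $\rho$ on a subinterval if, for every $s$ in it, we have $\trop(t^{s\lambda}x)=\rho(s)$, and $t^{s\lambda}x$ reduces to $z_i$ when $s$ is in the $i$-th piece and is not a break time. We realize $\rho$ on its whole domain in three steps.

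\emph{Step 1: the pieces.} Let $z=z_i$. Complete $y_1,\dots,y_n$ to a regular system of parameters $y_1,\dots,y_d$ at $z$ consisting of $T$-eigenfunctions. For $v=\sum v_je_j\in\delta_z^\circ$, with $v_j\in\Lambda$, let $x(v)\in U_z(R)$ be given by
\[
k[U_z]\to k[[y_1,\dots,y_d]]\to R,\qquad y_j\mapsto t^{v_j}\ (j\leq n),\quad y_j\mapsto0\ (j>n).
\]
This point lies in $(G/H)(F)$, reduces to $z$, and has tropicalization $v$. The expansion of an eigenfunction involves only monomials of its own weight. Hence $t^\eta x(v)=x(v+\pi_z(\eta))$ whenever $v+\pi_z(\eta)\in\delta_z^\circ$. So if $s_0$ is interior to the $i$-th piece, then $t^{-s_0\lambda}x(\rho(s_0))$ realizes $\rho$ on that piece with the break times removed.

\emph{Step 2: the breaks.} Let $s_0$ be the $i$-th break time, and let $Tx_0\subseteq O_{\delta_i}$ represent the $i$-th edge. The same kind of substitution in the completed local ring at $x_0$ gives a point $x\in(G/H)(F)$ which reduces to $x_0$ and has $\trop(x)=\rho(s_0)$. By \eqref{eq:initial} and \eqref{eq:linear}, the point $t^{-s_0\lambda}x$ realizes $\rho$ on a neighbourhood of $s_0$.

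\emph{Step 3: splicing.} Suppose that $x$ and $x'$ realize $\rho$ on intervals which respectively end and begin at a time $s_0$, and that $s_0$ is not a break time. Shift time so that $s_0=0$. By Lemma \ref{lem:transitive}, we have $x'=gx$, where $g\in G(R)$ reduces into $T$. Choose opposite maximal unipotent subgroups $U^\pm$, normalized by $T$, such that $\pm\lambda$ is nonnegative on the roots of $U^\pm$. Then $g$ is an $R$-point of the big cell $U^+TU^-$, so $g=u_+hu_-$ with $h\in T(R)$ and with $u_\pm\in U^\pm(R)$ reducing to $1$. Set
\[
x'':=hu_-x=u_+^{-1}x'.
\]
For $s\leq0$, the element $t^{s\lambda}hu_-t^{-s\lambda}$ lies in $G(R)$ and reduces into $T$. The same is true of $t^{s\lambda}u_+^{-1}t^{-s\lambda}$ for $s\geq0$. Hence $x''$ realizes $\rho$ on the union of the two intervals.

Splicing the points from Steps 1 and 2 gives a point $x$ which realizes all of $\rho$. At the $i$-th break time its reduction lies in $U_{z_i}\cap U_{z_{i+1}}$, by \eqref{eq:initial}. So by \eqref{eq:linear}, the function $\val(t^{s\lambda}x_D)$ has slope $\langle\omega_{z_i,D},\lambda\rangle$ on the whole $i$-th piece. Finally, regard $F$ as a subfield of $\kappa\{t^{\Q+\Q\eps}\}$, where $\kappa=k\{t^{\Q\eps^2}\}$. This discards the $\eps^2$-term of every valuation. The trajectory of $x$ is then the path with parameters $\mathbf a$, which proves Theorem \ref{thm:path}.\qed

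\section{Proof of Theorems \ref{thm:main} and \ref{thm:nonreductive}}\label{sec:proof main}

We first express the existence of good moduli spaces in terms of one-parameter subgroups and stable affine open sets. We then translate each of these conditions into the language of coloured paths.

\subsection{Valuative criteria}

Let $F_1=\kappa\{t^\Q\}$ be the Puiseux field, with valuation ring $R_1$. Let $\Gm$ act on a normal variety $Z$ through a homomorphism $\lambda$. Say that $x\in Z(F_1)$ is \emph{confined} on $J$ if there is a $\lambda$-stable affine open $U\subseteq Z$ with $t^{s\lambda}x\in U(R_1)$ for all $s\in J$. Consider the following conditions, imposed for all $\kappa$.
\begin{enumerate}[leftmargin=1.5cm]
\item[$(\mathrm S_\lambda)$] If $x$ and $t^{b\lambda}x$ lie in $Z(R_1)$, where $b>0$, then $x$ is confined on $[0,b]$.
\item[$(\Theta_\lambda)$] If $x\in Z(R_1)$ and $\lim_{a\to0}\lambda(a)x$ exists in $Z(F_1)$, then $x$ is confined on $[0,\infty)$.
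\end{enumerate}

\begin{remark}\label{rmk:fixed}
For an eigenfunction $f\in k[U]$, the function $s\mapsto\val f(t^{s\lambda}x)$ is affine or identically $\infty$. If it is nonnegative on $J$ and the weight of $f$ is nonzero, then it is positive in the interior of $J$. So if $x$ is confined, then $t^{s\lambda}x$ reduces to the same $\lambda$-fixed point for all interior $s$, and the reductions at the endpoints have this point in their $\lambda$-orbit closures.
\end{remark}

The next proposition is a convenient form of known results; compare \cite{BS97}. Part (1) rests on \cite[Theorem A]{AHH23}, which we state as follows. For a discrete valuation ring $\mathfrak o\supseteq k$ with uniformizer $t$, let $\Xi$ be either $\Spec\mathfrak o[y]$ or $\Spec\mathfrak o[y,y']/(yy'-t)$. Let $\Gm$ scale $y$ and $y'$ with weights $1$ and $-1$, and let $0\in\Xi$ be the closed fixed point. \emph{An algebraic stack of finite type over $k$ with affine diagonal has a separated good moduli space if and only if, for all such $\Xi$, every morphism to it from $[(\Xi\setminus0)/\Gm]$ extends uniquely to $[\Xi/\Gm]$.}

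We also use the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kem78}: \emph{if the closure of an orbit $Kx$ of a reductive group in an affine variety meets a closed stable subset $C$, then $\lim_{a\to0}\lambda(a)x\in C$ for some $\lambda\in\cochar(K)$.}

\begin{proposition}\label{prop:valuative}
Let a reductive group $K$ with maximal torus $T_K$ act on a normal variety $Z$.
\begin{enumerate}
\item $[Z/K]$ has a separated good moduli space if and only if $(\mathrm S_\lambda)$ and $(\Theta_\lambda)$ hold for all $\lambda\in\cochar(T_K)$.
\item $[Z/K]$ has a scheme as good moduli space if and only if $(\Theta_\lambda)$ holds for all $\lambda\in\cochar(T_K)$ and $Z$ is covered by $K$-stable affine open subsets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A morphism $[(\Xi\setminus0)/\Gm]\to[Z/K]$ consists of a $K$-torsor and an equivariant map from this torsor to $Z$. The torsor extends uniquely, by the quoted theorem applied to $BK$. Since $Z$ is separated, the map has at most one extension. By flat descent we may therefore assume that $\mathfrak o=\kappa[[t]]$ with $\kappa$ algebraically closed.

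The torsor is then induced from some $\lambda\in\cochar(T_K)$. For $\Xi=\Spec\mathfrak o[y]$ this follows from the Iwasawa decomposition of $K(\kappa((t)))$, and in the other case from the Cartan decomposition. So the question is whether every $\lambda$-equivariant map $\Xi\setminus0\to Z$ extends to $\Xi$. Such a map is determined by its value $x\in Z(\mathfrak o)$ at $y=1$. The condition on $x$ is the hypothesis of $(\Theta_\lambda)$ in the first case, and that of $(\mathrm S_\lambda)$ with $b=1$ in the second. Conversely, every point satisfying one of these hypotheses arises in this way, after replacing $t$ by a root of $t$ and $\lambda$ by a positive multiple.

If the map extends, choose a $\lambda$-stable affine neighbourhood $U$ of the image of $0$. Its preimage is a stable neighbourhood of $0$, so it is all of $\Xi$, and $x$ is confined. If $x$ is confined by $U$, then $\Xi\setminus0$ maps into the affine scheme $U$, and the map extends because $\Xi$ is normal.

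(2) Let $q:Z\to Y$ be a good quotient with $Y$ a scheme. The preimages of affine open subsets are stable and affine. Any $x\in Z(R_1)$ lies in one of them, and so does its limit if this exists. The eigenfunctions of negative weight then vanish at $x$, so $(\Theta_\lambda)$ holds.

For the converse, let $C\subseteq Z$ be closed and $K$-stable, and let $C^\sharp:=\{x:\overline{Kx}\cap C\neq\varnothing\}$. Take a finite cover of $Z$ by stable affine open sets $U$. Then $C^\sharp$ is the union of the preimages in each $U$ of the closed sets $(C\cap U)/\!/K\subseteq U/\!/K$, so it is constructible. Let $x\in Z(R_1)$ have its generic point in $C^\sharp$. By the Hilbert--Mumford criterion over $F_1$ and the Iwasawa decomposition, we can translate $x$ by $K(R_1)$ so that $\lim_{a\to0}\lambda(a)x\in C(F_1)$ for some $\lambda\in\cochar(T_K)$. By $(\Theta_\lambda)$, the orbit map extends to $\A^1_{R_1}$. So the reduction of $x$ also has a limit in $C$, and $C^\sharp$ is closed.

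Now let $Kx$ be a closed orbit in a stable affine open set $U$, and take $C=Z\setminus U$. Then $C^\sharp$ misses $Kx$, so some $f\in k[U]^K$ vanishes on $C^\sharp\cap U$ but not at $x$. The set $U_f$ contains the closure in $Z$ of each of its orbits. Such sets cover $Z$. The intersection of two of them is the preimage of an open subset in each of the two affine quotients. Hence these quotients glue to a good quotient of $Z$ which is a scheme.
\end{proof}

\subsection{Segments and rays}

Let $F=\kappa\{t^{\Q+\Q\eps}\}$, and identify $F_1$ with $\kappa\{t^{\Q\eps}\}\subseteq F$ by $t\mapsto t^\eps$. Discarding $\eps$ gives a coarser valuation on $F$. Its valuation ring $R'$ has residue field $F_1$, and $R$ is the preimage of $R_1$. For $x\in X(R')$, write $x_1\in X(F_1)$ for the reduction. For any open $U\subseteq X$ and any $s\in\Q$, we have
\begin{equation}\label{eq:coarse}
t^{\eps s\lambda}x\in U(R)\iff t^{s\lambda}x_1\in U(R_1).
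\end{equation}
Every point of $X(F_1)$ is of the form $x_1$ with $x\in(G/H)(F)$: take a formal branch of a curve through it which meets the open orbit.

\begin{lemma}\label{lem:translation}
Let $x\in(G/H)(F)\cap X(R')$ have trajectory $p$ on $J$, at $w$.
\begin{enumerate}
\item $p$ is supported if and only if $x_1$ satisfies the hypothesis of $(\mathrm S_\lambda)$, for $J=[0,b]$, or of $(\Theta_\lambda)$, for $J=[0,\infty)$.
\item $p$ is contained in a coloured cone if and only if $x_1$ is confined on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trop}(2) and \eqref{eq:coarse}, we have $p(s)\in\sigma_w$ if and only if $t^{s\lambda}x_1\in X_\sigma(R_1)$.

(1) It remains to show that $x_1$ has a limit in $X$ if and only if $p'(\infty)\in|\Sigma^c|_w$. Lift $x$ to $X'(R')$, with reduction $x_1'$, and let $z$ be the limit of $x_1'$ in $\XX'(F_1)$. Since $X'\to X$ is proper, $x_1$ has a limit in $X$ if and only if $z\in X'$. By \eqref{eq:initial} for the coarse valuation, $z$ is the reduction of $t^{c\lambda}x\in\XX'(R')$ for small rational $c>0$.

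By \eqref{eq:trop}, the function $s\mapsto\trop(t^{s\lambda}x)$ on $\Q+\Q\eps$ is piecewise affine with finitely many breaks. So it has the same slope at small rational $c>0$ as at large multiples of $\eps$. The coarse tropicalization of $t^{c\lambda}x$ is therefore $w+cp'(\infty)$. By Lemma \ref{lem:trop}, this lies in $|\Sigma^c|$ if and only if $z\in X'$.

(2) Suppose that $p$ is contained in $(\sigma,\cF)$. The cone $\sigma_w$ is dual to $\sigma^\vee\cap w^\perp$. For $m\in\sigma^\vee\cap w^\perp$, formula \eqref{eq:trop} expresses $\langle m,p\rangle$ as the sum of an affine function and $\sum_{D\in\cF}\langle m,u_D\rangle\phi_D$. So $\langle m,p\rangle$ is concave. Since $m$ is nonnegative on both ends, $\langle m,p\rangle\geq0$ on $J$. Thus $t^{\eps s\lambda}x\in X_\sigma(R)$ for all $s\in J$.

Let $D\notin\cF$. The affine function $\val(t^{\eps s\lambda}x_D)$ on $J$ is the minimum of the affine functions $\val\ell(t^{\eps s\lambda}x_D)$, where $\ell$ runs over a basis of weight vectors of $V_D$. Hence it equals one of them, say for $\ell=\ell_D$. The open subset of $X_\sigma$ on which no $\ell_D$ vanishes is $\lambda$-stable, and it is affine by Lemma \ref{lem:affine}. It confines $x_1$.

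Conversely, suppose that $x_1$ is confined. Let $z$ be the fixed point from Remark \ref{rmk:fixed}, and let $(\sigma,\cF)$ be the coloured cone of its orbit. The set $X_\sigma$ is open and $\lambda$-stable, so it contains the reduction of $t^{s\lambda}x_1$ for every $s\in J$. Hence $p(J)\subseteq\sigma_w$, and both ends of $p$ lie in $\sigma_w$. For $D\notin\cF$, the map $\iota_D$ is defined on $X_\sigma$, so the line through $t^{\eps s\lambda}x_D$ reduces to $\iota_D(z)$ for all interior $s$. The slope of $\phi_D$ is thus always the $\lambda$-weight of $\iota_D(z)$, and $D\notin\cF(p)$.
\end{proof}

\begin{proposition}\label{prop:translation}
For the action of $\lambda\in\cochar(T)$ on $X$, condition $(\mathrm S_\lambda)$ is equivalent to \textup{(Q1)}, and $(\Theta_\lambda)$ is equivalent to \textup{(Q2)}. The hypothesis of $(\mathrm S_\lambda)$ is satisfied by some point if and only if there is a supported $\lambda$-segment at $0$.
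\end{proposition}

\begin{proof}
A point with a supported trajectory lies in $X(R)\subseteq X(R')$. So Theorem \ref{thm:path} and Lemma \ref{lem:translation} prove the proposition with segments at all $w$ in place of segments at $0$. Let $p$ be a supported segment at $w$. For small $\theta>0$, the function $s\mapsto w+\theta p(s/\theta)$ on $[0,\theta b]$ underlies a supported segment at $0$ with the same colour set. If (Q1) holds, then one coloured cone contains these segments for arbitrarily small $\theta$, and so it contains $p$.
\end{proof}

\subsection{Stable affine covers}

The following proposition says exactly when the conclusion of Sumihiro's theorem holds for $K$. Its proof uses a variant of the Cox ring; compare \cite{Bri07,Hau01} and \cite[Chapter 1]{ADHL15}.

\begin{proposition}\label{prop:cover}
Let $K\subseteq G$ be reductive. Then $X$ is covered by $K$-stable affine open subsets if and only if \textup{(Q3)} holds for all $\lambda\in\cochar(T\cap[K,K])$.
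\end{proposition}

\begin{proof}
\emph{Step 1: reformulation.} Let $(\tau,\cE)\in\Sigma^c$ and $x\in O_\tau$. For $D\notin\cE$, let $\wt_D(x,\lambda)$ be the least $\lambda$-weight occurring in a vector which spans $\iota_D(x)$. If a point of $(G/H)(F)\cap X(R)$ reduces to $x$, then its trajectory has $\phi_D'(0)=\wt_D(x,\lambda)$. Every $x\in O_\tau(k)$ is the reduction of a point of $(G/H)(F_1)$, whose trajectory is at $0$ and starts in $\tau^\circ$. Conversely, by Theorem \ref{thm:path}, every segment at $0$ starting in $\tau^\circ$ comes from a point which reduces into $O_\tau(\kappa)$. A tuple of least weights which occurs over $\kappa$ also occurs over $k$. Hence (Q3) is equivalent to the following condition, which is invariant under conjugation of $\lambda$.
\begin{enumerate}[leftmargin=1.5cm]
\item[$(*)$] If $x\in O_\tau(k)$ and $\wt_D(x,\lambda)\geq0$ for all $D\notin\cE$, then there is $(\sigma,\cF)\in\Sigma^c$ with $\tau\subseteq\sigma$ and $\wt_D(x,\lambda)=0$ for all $D\notin\cF$.
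\end{enumerate}

\emph{Step 2: a total coordinate space.} Let $\cB$ be the set of $B^-$-stable prime divisors of $X$. Put
\[
\cA:=\bigoplus_{E\in\Z^\cB}\cO_X(E),\qquad A:=\cA(X),\qquad \overline X:=\Spec A.
\]
For $E\in\cB$, let $1_E\in A$ be the canonical section. Linearize $\cO_X(E)$ on the smooth locus so that $1_E$ is invariant if $E$ is $G$-stable, and so that $1_D$ generates a copy of $V_D$ if $D$ is a colour. This makes $A$ a rational $G$-algebra.

A homogeneous $B^-$-eigenvector in $A$ has a $B^-$-stable divisor, so it is a monomial in the $1_E$ times a homogeneous unit. The homogeneous units modulo scalars form a group isomorphic to $M$. They are $G$-eigenvectors, by Rosenlicht's theorem that a unit on a product of varieties is a product of units on the factors. Thus $A$ is generated by the $V_D$ and finitely many $[G,G]$-invariants.

For $\xi\in\overline X$, write $\xi_D\in V_D^*$ for its coordinates if $D$ is a colour, and $\xi_E=1_E(\xi)$ if $E$ is $G$-stable. For $\lambda\in\cochar([G,G])$, the limit $\lim_{a\to0}\lambda(a)\xi$ exists if and only if every $\xi_D$ has a limit.

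For homogeneous $h\in A$, let $X_h$ be the complement of its divisor. Then $\cA(X_h)=A_h$. So $\widehat X:=\Spec_X\cA$ is the union of those open sets $\overline X_h\subseteq\overline X$ for which $X_h$ is affine. The map $q:\widehat X\to X$ is $G$-equivariant, and it is a good quotient by the grading torus. We have $X_\sigma^\circ=X_h$ for $h=\prod_{E\not\supseteq O_\sigma}1_E$. Taking all translates gives
\begin{equation}\label{eq:cox}
q^{-1}(X_\sigma)=\{\xi\in\overline X:\xi_E\neq0\text{ for all }E\in\cB\text{ with }E\not\supseteq O_\sigma\}.
\end{equation}

Given $x\in O_\tau$, choose $\xi$ in the closed torus orbit of $q^{-1}(x)$. For $D\notin\cE$, the vector $\xi_D$ spans $\iota_D(x)$. We claim that $\xi_D=0$ for $D\in\cE$. Suppose that $h$ is homogeneous and $h(\xi)\neq0$. Then $h$ is invertible on the closed orbit. So, near $x$, there is a section $h'$ of $\cA$ of the opposite degree with $(hh')(x)=1$, and hence $x\in X_h$. For $D\in\cE$, the point $x$ lies on every translate of $D$, which proves the claim.

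Let $\lambda\in\cochar([G,G])$. We conclude that the hypothesis of $(*)$ holds at $x$ if and only if $\xi'=\lim_{a\to0}\lambda(a)\xi$ exists in $\overline X$. In that case, \eqref{eq:cox} shows that the conclusion of $(*)$ holds if and only if $\xi'\in\widehat X$. Here we use that $\xi'\in q^{-1}(X_\sigma)$ forces $x\in X_\sigma$, that is, $\tau\subseteq\sigma$.

\emph{Step 3: necessity.} Let $U$ be a $K$-stable affine neighbourhood of $x$. Its complement is a reduced divisor, which is linearly equivalent to an element of $\Z^\cB$ because the open $B^-$-orbit is factorial. So $U=X_h$ for a homogeneous $h$ with $K$-stable divisor. For $g\in K$, consider the class of $gh/h$ in the lattice $\cO(X)^*/k^*$. It is multiplicative in $g$, and it is locally constant by Rosenlicht's theorem, so it is trivial. Hence $h$ is a $K$-eigenvector and is $[K,K]$-invariant. If $\lambda\in\cochar([K,K])$ and $\xi'$ exists, then $h(\xi')=h(\xi)\neq0$. So $\xi'\in\overline X_h\subseteq\widehat X$, and $(*)$ holds.

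\emph{Step 4: sufficiency.} Assume $(*)$ for all $\lambda\in\cochar([K,K])$. It is enough to find a stable affine neighbourhood of a point $x\in O_\tau$ whose $K$-orbit is closed in $X$. Let
\[
\zeta:=(\xi_D)_{D\notin\cE}\in V:=\bigoplus_{D\notin\cE}V_D^*.
\]
By the Hilbert--Mumford criterion, there is $\lambda\in\cochar([K,K])$ such that $\zeta'=\lim_{a\to0}\lambda(a)\zeta$ exists and has a closed $[K,K]$-orbit. By Step 2, $\xi'$ exists and lies in $\widehat X$. Since $Kx$ is closed, $q(\xi')\in Kx\subseteq X_\tau$. By \eqref{eq:cox}, no component of $\zeta'$ is zero.

There is therefore a $[K,K]$-invariant polynomial $f$ on $V$ which vanishes whenever one component is zero, and which has $f(\zeta)=f(\zeta')\neq0$. The diagonalizable group $K/[K,K]\times\Gm^{\cC\setminus\cE}$ acts on the space of invariants with this vanishing property. So we may take $f$ to be a multihomogeneous $K$-eigenvector. It has positive degree in each factor, and thus defines a $K$-stable affine open subset of $\prod_{D\notin\cE}\PP(V_D^*)$. By Lemma \ref{lem:affine}, its preimage in $X_\tau$ is a $K$-stable affine neighbourhood of $x$.
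\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:valuative}(1) and \ref{prop:translation}. Part (2) follows from Propositions \ref{prop:valuative}(2), \ref{prop:translation} and \ref{prop:cover}. The scheme in part (2) is integral and of finite type, so part (3) follows from the uniqueness of good moduli spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonreductive}]
Let $Z$ be a normal $G$-variety and let $\lambda\in\cochar(G)$. Call $\lambda$ \emph{good} on $Z$ if $(\mathrm S_\lambda)$, $(\Theta_\lambda)$ and $(\Theta_{-\lambda})$ hold. By Proposition \ref{prop:valuative}, this means that $[Z/\Gm]$ has a separated good moduli space. Call $\lambda$ \emph{proper} on $Z$ if no point satisfies the hypothesis of $(\mathrm S_\lambda)$. Both notions are invariant under conjugation. A proper $\lambda$ has no fixed point, so it is good. A good $\lambda$ which is not proper has a fixed point, by Remark \ref{rmk:fixed}.

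We claim that $\lambda$ is good on $Z_1\times Z_2$ if and only if it is proper on one factor or good on both. Sufficiency is immediate. Suppose that $\lambda$ is good on the product and proper on neither factor. After rescaling exponents and enlarging $\kappa$, both factors have points satisfying the hypothesis of $(\mathrm S_\lambda)$ with $b=1$ over the same field. So $\lambda$ is not proper on the product, and it has a fixed point there. Each factor is then a closed stable subvariety of the product, and hence $\lambda$ is good on it. This proves the claim.

Now $[X/K]\cong[(X\times G/K)/G]$. By Proposition \ref{prop:valuative}, this stack has a separated good moduli space if and only if every $\lambda\in\cochar(T)$ is good on $X\times G/K$. For $\lambda\in\Bad(K)$, this says that $\lambda$ is proper on $X$. For $\lambda\notin\Bad(K)$, it says that $\lambda$ is good on $X$ whenever it has a fixed point on $G/K$, that is, whenever it is conjugate into $T\cap K$. Since proper implies good, Proposition \ref{prop:translation} turns these requirements into conditions (1) and (2).

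Finally, let $G'=[G,G]$, and suppose that $\Bad(K)$ does not meet $\cochar(G')$. Then $[(G/K)/G']$ has a good moduli space, by Proposition \ref{prop:valuative}. The $G'$-orbits in $G/K$ are permuted transitively by $G$, so they are all closed, and hence affine. By Matsushima's criterion, $K\cap G'$ is reductive. The group $K/(K\cap G')$ is diagonalizable, so $K$ is reductive.
\end{proof}

\end{document}
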